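# Optimal Alphabetic Trees, Nearest-Neighbor Chains, and the Optimality of Hu–Tucker

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of constructing optimal alphabetic trees from real weights. We prove that every algebraic computation tree for the problem, even a randomized one with bounded error, has depth $\Omega(n\log n)$. Thus, the 1971 algorithm of Hu and Tucker is asymptotically optimal in this model. For deterministic algorithms, the bound also holds for $(1+n^{-C})$-approximation, where $C$ is a constant. We further give a chain algorithm that runs in $O(n\log(\kappa+2))$ time, where $\kappa$ counts nearby local maxima of similar weight, and we show that this is optimal for every $\kappa$. The upper bound exploits a known form of global-local equivalence, the principle behind nearest-neighbor chains.

## 1 Introduction

Many greedy algorithms repeatedly merge the closest pair of objects. Mamano et al. [15] showed that, in several such algorithms, one may instead merge any two *mutually nearest neighbors* (MNNs) without affecting the result. They call this *global-local equivalence*, and they find the MNNs with a stack called a *nearest-neighbor chain*. We use this freedom, already known for alphabetic trees, to choose a cheap order of merges, and we use ties in Huffman's algorithm to build inputs with so many optimal solutions that no algorithm can handle them quickly. We begin with the history of our problem.

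### 1.1 Prior work: optimal alphabetic trees

Given positive weights $w_1,\dots,w_n$, an *alphabetic tree* is an ordered full binary tree whose leaves carry these weights from left to right. Its *cost* is $\sum_i w_id_i$, where $d_i$ is the depth of the $i$-th leaf. A tree of minimum cost gives an optimal order-preserving prefix code. It is also an optimal binary search tree for the case where all searches fall between keys. See [5] for a survey.

Gilbert and Moore [7] solved the problem in $O(n^3)$ time. The algorithms of Hu and Tucker [11] and of Garsia and Wachs [6] can be implemented in $O(n\log n)$ time [13]. Whether $o(n\log n)$ time is possible for general weights is a long-standing question [12, 14]. There are fewer than $4^n$ possible outputs, so counting them gives only a linear lower bound.

Klawe and Mumey [12] proved that a class of methods that includes the two algorithms above must implicitly sort. Their bound concerns the intermediate structures that these methods build, and does not apply to other algorithms. They also gave linear-time algorithms for weights that are within a constant factor of each other or are exponentially separated. Larmore and Przytycka [14] achieved $O(n\log k)$ time for inputs with $k$ local minima. Hu, Larmore, and Morgenthaler [10] achieved linear time for integer domains that can be sorted in linear time.

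Ramanan [18] showed how to test the optimality of certain alphabetic trees in linear time. For prefix codes without an order constraint, Belal and Elmasry [2] showed that testing optimality requires $\Omega(n\log n)$ time. We know of no earlier superlinear lower bound for alphabetic trees that holds for unrestricted algorithms.

### 1.2 Our contributions

An *algebraic computation tree* applies $+,-,\times,\div$ to inputs, real constants, and earlier results, and branches on signs. Each of its leaves names an output. This model covers real-RAM algorithms that do not round or inspect the bits of the weights. A *randomized* tree of depth $d$ is a distribution over trees of depth at most $d$. It must be correct with probability at least $2/3$ on each admissible input.

**Lower bounds.** Our main result is the following.

**Theorem 1.1.** *There are constants $c,C>0$ such that the following holds for all large $n$ and all $2\le k\le n$. Suppose that a randomized algebraic computation tree finds an optimal alphabetic tree for every sequence of $n$ weights in $[1,n^C]$ that is a concatenation of at most $k$ nonincreasing sequences. Then its depth is at least $cn\log k-Cn$.*

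Writing the output takes $\Omega(n)$ time, so this gives an $\Omega(n\log k)$ time bound. For $k=n$, it answers the question above. The bound passes immediately to optimal binary search trees. For deterministic algorithms, it survives small errors in the cost.

**Theorem 1.2.** *There is a constant $C$ such that every deterministic algebraic computation tree that finds an alphabetic tree of cost at most $1+n^{-C}$ times the optimum has depth $\Omega(n\log n)$.*

**A matching adaptive algorithm.** Position $i$, with $1<i<n$, is a *peak* if $w_{i-1}<w_i\ge w_{i+1}$. For each interval of positions, count the peaks in it that weigh at least half as much as its heaviest element. The *crowding* $\kappa$ of the input is the largest of these counts.

**Theorem 1.3.** *An optimal alphabetic tree can be found in $O(n\log(\kappa+2))$ time, using only additions and comparisons of weights.*

This sharpens the bound of [14]. The inputs in Theorem 1.1 have fewer than $k$ peaks, so the dependence on $\kappa$ is optimal.

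**Paper organization.** Section 2 introduces a gadget that we call a *selector*. Section 3 uses it to prove the lower bounds. Section 4 presents the algorithm and can be read independently. Section 5 lists open questions.

## 2 The Selector Gadget

In this section there is no order constraint, and the distance between two weights is their sum. Two members of a multiset are then MNNs exactly when no other member is lighter than either of them. A *run* repeatedly replaces a pair of MNNs by their sum until one weight remains, thereby building a binary tree. The optimality of every run is Huffman's theorem.

**Lemma 2.1 (Huffman's theorem [9]).** *Every run on a multiset $U$ of positive weights builds a tree of minimum cost among all binary trees with leaves $U$, in any order.*

In [15], ties are excluded or broken consistently, so that all runs have the same output. We introduce ties on purpose. Different runs then have different outputs, all of the same cost.

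Call a list $A=(\alpha_1\le\dots\le\alpha_m)$ of positive weights *narrow* if $\alpha_m\le2\alpha_1$.

**Definition 2.2 (Selector).** A selector for $A$ consists of a multiset $B$ of weights, all at least $\alpha_1$, and an integer $D$. For each $j\in\{0,\dots,m\}$, some run on $A\cup B$ must place

- $\alpha_1,\dots,\alpha_j$ at depth $D+1$,
- $\alpha_{j+1},\dots,\alpha_m$ at depth $D$, and
- every member of $B$ at depth at most $D+1$.

We say that this run *selects* $j$.

**Theorem 2.3.** *Every narrow list of $m\ge2$ weights has a selector with $m\le|B|\le m+O(\log m)$ and $\max B\le m^{O(1)}\alpha_m$.*

### 2.1 Selector construction

We handle two weights directly, and then shorten longer lists by a constant factor at a time.

**Lemma 2.4.** *If $\alpha\le\beta\le2\alpha$, then $B=\{\alpha,\alpha,\beta,\beta,\alpha+\beta,2\beta\}$ and $D=3$ form a selector for $(\alpha,\beta)$.*

*Proof.* There are three copies each of $\alpha$ and $\beta$. A run can begin by merging $(\alpha,\alpha)$, $(\alpha,\beta)$, and $(\beta,\beta)$, which leaves
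$$2\alpha,\quad \alpha+\beta,\quad \alpha+\beta,\quad 2\beta,\quad 2\beta.$$
It then merges $2\alpha$ with either copy of $\alpha+\beta$. The four remaining weights, $\alpha+\beta\le2\beta\le2\beta\le3\alpha+\beta$, form a narrow list, so the run can finish with all four at depth 2.

The leaves of the pair $(\alpha,\alpha)$ have depth 4, and those of $(\beta,\beta)$ have depth 3. Those of the mixed pair have depth 3 or 4, as we choose. No leaf is deeper than 4. To select 0 or 2, let the two original weights form the mixed pair. To select 1, put them in the other two pairs. ∎

*Proof of Theorem 2.3.* We use induction on $m$, with Lemma 2.4 as the base case. Let $m\ge3$. Cut $A$ into $\lfloor m/3\rfloor$ consecutive triples followed by at most two singletons. Let $B_0$ contain a copy of the middle element of each triple and a copy of each singleton.

Pair consecutive entries of the sorted list $A\cup B_0$. A triple $(\alpha,\beta,\gamma)$ yields the sums $\alpha+\beta$ and $\beta+\gamma$, and a singleton $\alpha$ yields $2\alpha$. The sums form a sorted list $A'$ of length $m'=m-\lfloor m/3\rfloor$, where $2\le m'\le4m/5$. They lie in $[2\alpha_1,2\alpha_m]$, so $A'$ is narrow. Take a selector $(B',D')$ for $A'$, and set $B=B_0\cup B'$ and $D=D'+1$.

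All members of $A'\cup B'$ weigh at least $2\alpha_1\ge\alpha_m$. Hence, a run on $A\cup B$ can first form the pairs above and then follow any run on $A'\cup B'$. To select $j$, we distinguish two cases.

- The cut after the first $j$ elements does not split a triple. We select the corresponding cut of $A'$.
- The cut splits a triple $(\alpha,\beta,\gamma)$. We select the cut of $A'$ between $\alpha+\beta$ and $\beta+\gamma$. The original $\beta$ and its copy are interchangeable. We pair the original with $\alpha$ if it should have depth $D+1$, and with $\gamma$ otherwise.

In both cases, members of $B_0$ have depth $D$ or $D+1$, and members of $B'$ have depth at most $D$.

The recursion has $L=O(\log m)$ levels. The numbers of triples at all levels sum to $m-2$, so $m+4\le|B|\le m+4+2L$. The largest weight at most doubles at each level, so $\max B\le2^{L+1}\alpha_m$. ∎

A selector can be *padded* by adding to $B$ a weight equal to the total of $A\cup B$. Any run can leave this weight for the last merge, so we obtain a selector with $D$ increased by one.

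## 3 Lower Bounds for Alphabetic Trees

We first construct a family of inputs on which one fixed tree is optimal exactly over a permutohedron. We then use the $m!$ vertices of this polytope to prove both lower bounds.

### 3.1 The hard instances

Let $a_i=m+i$ for $i\in[m]=\{1,\dots,m\}$, and let $\Lambda_j=a_1+\dots+a_j$. Take the selector of Theorem 2.3 for the narrow list $A=(2a_1,\dots,2a_m)$.

Given a large $n$, we can choose $m=n/3-O(\log n)$ so that $0\le n-2m-|B|=O(\log n)$. Pad the selector until $2m+|B|=n$, and call the result $(B,D)$. Its weights $b_1\ge\dots\ge b_\ell$ are still $n^{O(1)}$. For a positive vector $x\in\mathbb R^m$, define the input
$$w(x)=(b_1,\dots,b_\ell,\ x_1,x_1,\ x_2,x_2,\ \dots,\ x_m,x_m).$$
We write $\operatorname{cost}(T,x)$ for the cost of a tree $T$ on $w(x)$, and $x(S)$ for $\sum_{i\in S}x_i$.

The runs of Section 2 ignore the order of the leaves. Repeating each $x_i$ twice is what allows us to make their trees alphabetic.

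**Lemma 3.1.** *There are alphabetic trees $T_S$, one for each $S\subseteq[m]$, such that for all $x$,*
$$\operatorname{cost}(T_S,x)-\operatorname{cost}(T_\emptyset,x)=2\bigl(x(S)-\Lambda_{|S|}\bigr).\tag{1}$$
*Moreover, $T_\emptyset$ is optimal whenever $x$ is a permutation of $a$.*

*Proof.* Let $H$ be the common cost of the runs on $A\cup B$. For each $j$, take a run that selects $j$, and let $d_1\le\dots\le d_\ell\le D+1$ be the depths that it gives to $B$. Reassigning depth $d_i$ to $b_i$ cannot raise the cost, and by Lemma 2.1 it cannot lower it. With $c_j=\sum_i b_id_i$, we therefore have
$$H=c_j+2D\Lambda_m+2\Lambda_j.\tag{2}$$

Let $|S|=j$. Give $b_i$ depth $d_i$. Give both copies of $x_i$ depth $D+2$ if $i\in S$, and depth $D+1$ otherwise.

To realize these depths, lay out intervals of length $2^{-\text{depth}}$ in input order, starting at 0. The two intervals for $x_i$ have total length $2^{-D-1}$ if $i\in S$, and $2^{-D}$ otherwise. By Kraft's equality for the run, the intervals tile $[0,1)$.

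Each interval starts at a multiple of its own length. For the $b_i$, this holds because their depths are nondecreasing. For the others, it holds because each pair starts at a multiple of $2^{-D-1}$. A tiling by such dyadic intervals is the leaf set of an ordered full binary tree, which we call $T_S$. Its cost is
$$\operatorname{cost}(T_S,x)=c_j+2(D+1)\,x([m])+2x(S).$$
By (2), $c_j-c_0=-2\Lambda_j$, which gives (1).

Now let $x$ be a permutation of $a$. Since $a_m\le2a_1\le\min B$, a run on the multiset $w(x)$ can start by merging the two copies of each $a_i$. This leaves $A\cup B$. Thus, the minimum cost without any order constraint is $H+2\Lambda_m$. By (2), this equals $\operatorname{cost}(T_\emptyset,x)$. ∎

Let $\Pi$ be the convex hull of the permutations of $a$. By Rado's theorem [16],
$$\Pi=\{x:\ x([m])=\Lambda_m,\ \ x(S)\ge\Lambda_{|S|}\text{ for all }S\subseteq[m]\}.$$

**Corollary 3.2.** *For positive $x$ with $x([m])=\Lambda_m$, the tree $T_\emptyset$ is optimal if and only if $x\in\Pi$.*

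*Proof.* Costs are affine in $x$, so the set where $T_\emptyset$ is optimal is convex. By Lemma 3.1, it contains $\Pi$. Outside $\Pi$, equation (1) supplies a cheaper tree. ∎

### 3.2 Deterministic algorithms

**Lemma 3.3 (Ben-Or [3]).** *A deterministic algebraic computation tree that decides membership in a subset of $\mathbb R^m$ with $N$ connected components has depth $\Omega(\log N)-O(m)$.*

The polytope $\Pi$ is connected, so we separate its vertices by intersecting it with a sphere. This follows Ramanan's idea of artificial components [17].

*Proof of Theorem 1.2.* Let $\Delta=1/(8m)$. For $x\in[m+1,2m]^m$, all costs are $n^{O(1)}$. Hence, for large enough $C$, the tree $T$ returned on $w(x)$ is within an additive $2\Delta$ of optimal. With $O(n)$ extra operations, we can decide whether $x$ belongs to the set $W$ defined by
$$x\in[m+1,2m]^m,\quad x([m])=\Lambda_m,\quad \sum_i x_i^2=\sum_i a_i^2,\quad \operatorname{cost}(T,x)\ge\operatorname{cost}(T_\emptyset,x).$$
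By Lemma 3.1, $W$ contains every permutation of $a$.

Let $x\in W$, let $y_1\le\dots\le y_m$ be its sorted entries, and put $E_j=y_1+\dots+y_j-\Lambda_j$. The tree $T_\emptyset$ is within $2\Delta$ of optimal, so (1) gives $E_j\ge-\Delta$. Since $E_0=E_m=0$, summation by parts gives
$$0=\sum_{j=1}^m(y_j-a_j)(y_j+a_j)=-\sum_{j=1}^{m-1}E_j\,(y_{j+1}-y_j+1).$$
The coefficients $y_{j+1}-y_j+1$ are at least 1 and sum to less than $2m$. Therefore $E_j\le2m\Delta$ for all $j$, and
$$|y_j-a_j|=|E_j-E_{j-1}|\le(2m+1)\Delta<1/2.$$

Thus, $W$ lies in the union of the disjoint open unit cubes centered at the permutations of $a$, and it meets each of them. It has at least $m!$ components, and Lemma 3.3 completes the proof. ∎

The same argument shows that deciding whether a *given* alphabetic tree is optimal takes $\Omega(n\log n)$ deterministic time.

### 3.3 Randomized algorithms

Counting components does not suffice when errors are allowed. For instance, a random fingerprint recognizes the permutations of $a$ in linear time. Instead, we adapt the leading-monomial method of Grigoriev, Karpinski, Meyer auf der Heide, and Smolensky [8], together with Grigoriev's use of gradients [4]. We give the full argument in the form needed for $\Pi$, which has exponentially many facets.

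For a nonzero polynomial $g$ in $M$ variables and a point $p$, let $g_p(z)$ be the nonzero homogeneous part of $g(p+z)$ of lowest degree. Call $p$ a *corner* of $g$ if the Hessian of $\log g_p$, meaning the symmetric matrix $\bigl(\partial_j(\partial_i g_p/g_p)\bigr)_{i,j}$, has rank at least $M/2$ at some point. A polynomial that is cheap to evaluate has few corners, in the following sense.

**Lemma 3.4.** *Let $g$ be computed by $L$ additions, subtractions, and multiplications, and let $V'$ be a finite set of corners of $g$. Suppose that every projection of $V'$ onto at most $M/2$ coordinates has at most $Q$ elements. Then $|V'|\le2^{O(L+M)}Q$.*

*Proof.* A symmetric matrix of rank $r$ has a nonsingular principal $r\times r$ submatrix. So each $p\in V'$ has an index set $J=J(p)$, with $|J|\ge M/2$, for which the corresponding principal minor of the Hessian is not identically zero. Define a rational map $F_p$ from $\mathbb C^M$ to itself by
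$$F_p(z)_i=\begin{cases}\partial_i g_p(z)/g_p(z)&i\in J,\\ z_i&i\notin J.\end{cases}$$
Its Jacobian determinant is that minor. Hence, the values that $F_p$ takes at points with nonsingular Jacobian include a nonempty Zariski-open set. Choose $u$ in the intersection of these finitely many sets. For each $p$, we get a point $z_p$ with nonsingular Jacobian and $F_p(z_p)=u$.

Group the points of $V'$ according to $J$ and their coordinates outside $J$. There are at most $2^MQ$ groups. For $\eta>0$, all points $p$ of one group define the same system in the unknown $x\in\mathbb C^M$:
$$g(x)\ne0,\qquad \eta\,\partial_i g(x)=u_i\,g(x)\ \ (i\in J),\qquad x_i=p_i+\eta u_i\ \ (i\notin J).\tag{3}$$

Substitute $x=p+\eta z$. The expression $\eta^{-\deg g_p}g(p+\eta z)$ is a polynomial in $(z,\eta)$ that equals $g_p(z)$ at $\eta=0$. So, near $z_p$, system (3) is an analytic perturbation of $F_p(z)=u$. By the implicit function theorem, for all small $\eta>0$ it has an isolated solution $x=p+O(\eta)$. For small enough $\eta$, the solutions obtained from different points $p$ are distinct.

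By the Baur–Strassen theorem [1], $g$ and all its first partial derivatives can be computed with $O(L+M)$ operations. Introduce a variable for the result of each operation, and one for $1/g(x)$. This turns (3) into $O(L+M)$ equations of degree at most 2, with a homeomorphic solution set. By Bézout's inequality, there are at most $2^{O(L+M)}$ isolated solutions. This bounds the size of each group. ∎

*Proof of Theorem 1.1.* Since $m=\Theta(n)$, we may assume that $k\le m$. Split $[m]$ into $k$ consecutive blocks, each of size at most $2m/k$. Let $V$ be the set of permutations of $a$ that decrease within every block. For all $x$ near $V$, the input $w(x)$ is admissible. Further,
$$|V|\ge\frac{(m/e)^m}{(2m/k)^m}=\Bigl(\frac{k}{2e}\Bigr)^m.$$

We work in the hyperplane $x([m])=\Lambda_m$, with coordinates $x_1,\dots,x_M$, where $M=m-1$. The projection of a point of $V$ onto a fixed set of at most $M/2$ coordinates is determined by the set of values that appear and the block of each value. So there are at most $Q=2^mk^{m/2}$ such projections.

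**A membership test.** Take a randomized tree of depth $d$ as in the theorem. Run it on $w(x)$, and accept if its output costs at least as much as $T_\emptyset$. Remove divisions by keeping numerators and denominators separately. The resulting trees have depth at most $h=O(d+n)$ and test the signs of polynomials of degree at most $2^h$. By Corollary 3.2, near $V$, points of $\Pi$ are always accepted, and other points are rejected with probability at least $2/3$.

**Local coordinates.** For $p\in V$, let $S_j$ be the set of positions of its $j$ smallest entries. The functions $s_j=x(S_j)-\Lambda_j$, for $j\in[M]$, are affine coordinates with origin $p$. The entries of $p$ are distinct, so near $p$ the polytope $\Pi$ is the orthant $s\ge0$.

Let $R=h2^h+1$, and give $s_j$ the *order* $e_j=R^M+R^{j-1}$. The order of a monomial is the sum of the orders of its variables, with multiplicity. Monomials of degree less than $R$ have distinct orders, and among them a smaller degree implies a smaller order. For a nonzero polynomial of degree less than $R$, written in the variables $s$, call its term of least order its *lead* at $p$. The lead of a product is the product of the leads.

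Let $\gamma_p(t)$ be the curve given by $s_j=t^{e_j}$ for all $j$. Let $\gamma_{p,j}(t)$ be the same curve with the sign of $s_j$ reversed. For small $t>0$, the first lies in $\Pi$ and the second does not. Along either curve, the sign of a nonzero polynomial is eventually the sign of its lead. Hence, in each tree, each curve follows a fixed path for all sufficiently small $t$, and we call the curve accepted or rejected accordingly.

**Fixing one path.** Every tree accepts every $\gamma_p$. By dominated convergence, each $\gamma_{p,j}$ is rejected with probability at least $2/3$. So some tree rejects at least two thirds of the curves $\gamma_{p,j}$. In this tree, at least a third of the points $p\in V$ have at least $M/2$ rejected curves.

The tree has at most $3^h$ leaves. Thus, these points include a set $V'$ with $|V'|\ge|V|/3^{h+1}$ whose curves $\gamma_p$ all follow the same path. Let $g$ be the product of the polynomials tested on this path, omitting those that are identically zero. It can be computed with $O(h)$ operations.

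**Every $p\in V'$ is a corner of $g$.** If $s_j$ is absent from the lead of $g$ at $p$, it is absent from the lead of every factor. Then $\gamma_{p,j}$ follows the same path as $\gamma_p$ and is accepted. Therefore, the lead $\lambda\prod_j s_j^{\nu_j}$ of $g$ has at least $M/2$ positive exponents.

This term is also the lead of $g_p$. Substitute $s_j=t^{e_j}\sigma_j$ in $g_p$ and divide by $\lambda t^{\sum_j e_j\nu_j}$. As $t\to0$, the coefficients converge to those of $\prod_j\sigma_j^{\nu_j}$. At $\sigma=(1,\dots,1)$, the Hessian of the logarithm of this monomial is $\operatorname{diag}(-\nu_j)$, which has rank at least $M/2$. The same rank bound then holds for small $t>0$. The rank is unaffected by constant factors and by invertible linear changes of variables, so $p$ is a corner.

Lemma 3.4 now gives
$$3^{-h-1}\Bigl(\frac{k}{2e}\Bigr)^m\le|V'|\le2^{O(h+m)}\,k^{m/2}.$$
Thus, $h\ge\Omega(m\log k)-O(m)$. Since $h=O(d+n)$ and $m=\Theta(n)$, the theorem follows. ∎

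## 4 A Chain Algorithm for Alphabetic Trees

The Hu–Tucker algorithm maintains a list of nodes, which are initially the leaves. Two nodes are *compatible* if no unmerged leaf lies between them. Their distance is the sum of their weights. Merging them replaces them by a node of that weight, placed at the position of the left one.

To avoid ties, we treat $w_i$ as $w_i+\varepsilon^i$ for an infinitesimal $\varepsilon>0$. By continuity, a tree that is optimal for these weights is also optimal for the original ones. We only compare nodes with disjoint leaf sets, so each tie is resolved in constant time by storing the smallest index under each node. Peaks become strict local maxima, and the crowding does not increase. From now on, we identify nodes with their weights.

**Lemma 4.1 (Hu and Tucker [11]).** *Repeatedly merging the closest compatible pair produces a binary tree whose leaf depths are those of an optimal alphabetic tree.*

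The alphabetic tree can be recovered from its leaf depths in linear time with a stack.

### 4.1 Global-local equivalence in alphabetic trees

The nearest neighbor (NN) of a node is the lightest node compatible with it. MNNs are known in this setting as *locally minimal compatible pairs*, and it is known that their merge order is immaterial (see [12]). We derive this from a reducibility property, following the pattern of [15], because we need that property again later.

The unmerged leaves cut the list into stretches. A *valley* consists of the nodes in one stretch together with the leaves that bound it. Two nodes are compatible exactly when they share a valley, so positions within a stretch do not matter. Merging $c$ and $d$ fuses the valleys that contain either of them.

**Lemma 4.2 (Reducibility).** *Suppose that MNNs $c,d$ are merged, and that a node $z$ thereby becomes compatible with an old node $v$. Then $z$ is heavier than a member of $\{c,d\}$ that was compatible with $v$.*

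*Proof.* Both $v$ and $z$ lie in the fused valley, so we may assume that $v$ was compatible with $c$. If $z$ is the new node, or was compatible with $d$, then $z>c$. Otherwise, $z$ was in a valley of $c$ that did not contain $d$. Since $v$ was not compatible with $z$, it was in the other valley of $c$, which contained $d$. Also, $z>d$, because $d$ was the NN of $c$. ∎

**Lemma 4.3 (Global-local equivalence).** *Merging MNNs in any order produces the tree of Lemma 4.1.*

*Proof.* Two different pairs of MNNs are disjoint. By Lemma 4.2, each remains a pair of MNNs after the other is merged, and performing both merges in either order gives the same valleys. By induction on the number of nodes, all orders give the same tree. The closest pair is always a pair of MNNs, so Lemma 4.1 describes one of these orders. ∎

### 4.2 Algorithm description

Our chain is a stack of leaves of decreasing weight. As in the soft chains of [15], an entry need not be the NN of its predecessor. Each entry carries a *pool*, which holds the nodes between that leaf and the next leaf of the chain. For the top entry, the next unread leaf plays the latter role. We say that these two leaves *bound* the pool. A leaf that leaves the chain before its partner is known is *released* into a pool.

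Algorithm 1 visits the input in Cartesian-tree order, as do Larmore and Przytycka [14]. The new ingredient is the bound on the structure of the pools in Lemma 4.6.

**Algorithm 1.** Chain algorithm for optimal alphabetic trees.

```
Start the chain with (∞, empty pool), and set w[n+1] = ∞.
for i = 1, ..., n+1:
    loop:
        Let (s, P) be the top of the chain.
        while P has two nodes lighter than both s and w[i]:
            Merge the two lightest nodes of P; put the result in P.
        if s ≥ w[i]: exit the loop.
        Pop (s, P), and unite P into the pool P' of the new top.
        if P' has a node lighter than s:
            Merge s with the lightest node of P'; put the result in P'.
        else:
            Release s into P'.
    if i ≤ n: push (w[i], empty pool).
```

A *step* is either a merge in the while loop, or a pop together with the ensuing merge or release.

**Lemma 4.4.** *Algorithm 1 merges only MNNs, and the following invariants hold between steps.*

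1. *The leaves of the chain decrease in weight from bottom to top.*
2. *Each pool below the top has at most one node lighter than its right bounding leaf.*
3. *Each released, unmerged leaf is lighter than all nodes compatible with it.*

*Proof.* Invariants 1 and 2 are established at each push, and a pool does not change while it is below the top. We prove the other claims by induction on the steps.

A pool has at most one released leaf, since two consecutive ones would be compatible and violate Invariant 3. If it has one, that leaf is compatible with the rest of the pool and with the bounding leaves, so it is the lightest node of the pool. If it has none, the pool and its bounding leaves form a valley. Either way, the lightest node of a pool is compatible with all its other nodes and with its bounding leaves. No node of a pool is compatible with anything beyond those leaves.

It follows that the while loop merges MNNs.

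Now consider a pop of $s$. The two outer bounding leaves are heavier than $s$. Each of the two pools next to $s$ has at most one node lighter than $s$, by Invariant 2 and the while loop. If there is such a node, let $u$ be the lightest one. Then $u$ is the NN of $s$. Everything else compatible with $u$ is heavier than $s$, so $s$ is the NN of $u$. If there is no such node, then $s$ satisfies Invariant 3 when it is released. By Lemma 4.2, later merges of other nodes preserve this invariant. ∎

At $i=n+1$, all leaves are popped and all remaining nodes are merged. By Lemma 4.3, the algorithm is correct.

### 4.3 Analysis

There are $O(n)$ steps, so it remains to implement the pools. Define the *time* of a pop to be the weight of the popped leaf, and the time of a merge to be the weight of its heavier node. These agree when a step does both. The *history* of a pool consists of the steps applied to it and to the pools united into it.

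**Lemma 4.5.** *After a step at time $t$, the resulting pool has at most one node of weight at most $t$, and its bounding leaves are heavier than $t$. All earlier steps in its history have times less than $t$.*

*Proof.* A merge in the while loop removes the two lightest nodes and adds one heavier than $t$. At a pop, the two pools together have at most two nodes lighter than $t$. Either one of them is merged with the popped leaf, or there are none and the leaf is released. In all cases, the bounding leaves are heavier than $t$.

The next step involving the pool merges two of its nodes or pops a bounding leaf. Its time therefore exceeds $t$, which proves the last claim by induction. ∎

We store a pool as a collection of sorted first-in, first-out queues, in the spirit of van Leeuwen's Huffman algorithm [19]. The nonempty queues are kept in a leftist heap [13], keyed by their first nodes. One queue of each pool is *open*, and newly merged nodes are appended to it.

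When two nonempty pools are united, we close both open queues and open a new one. When only one of the two is nonempty, we keep its open queue. A released leaf is stored in a separate one-element queue.

**Lemma 4.6.** *The queues stay sorted, and between steps each pool has at most $2\kappa+2$ nonempty queues.*

*Proof.* Let $u'+v'$ and $u+v$ be appended consecutively to a queue, with $u'<v'$ and $u<v$. By Lemma 4.5, $v>v'$. The node $u'$ was the lightest in its pool. Between the two merges, the pool gained only $u'+v'$ and released leaves heavier than $v'$. Thus $u>u'$, and the queue stays sorted.

Now consider a pool after a step at time $t$, and let $I$ be the interval of input positions strictly between its bounding leaves. Every leaf of $I$ was popped in the history of the pool, so it weighs at most $t$.

Set aside the open queue and the queue, if any, that contains a node of weight at most $t$. This accounts for any released leaf. Each remaining nonempty queue is closed and contains a merged node heavier than $t$. That node was created at a time greater than $t/2$. By Lemma 4.5, the queue was closed by the pop of a leaf of $I$ heavier than $t/2$.

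Both pools next to that leaf were nonempty when it was popped. Its two neighbors in the input had therefore been popped at earlier times, so it is a peak. There are at most $\kappa$ such peaks in $I$, and each closes two queues. ∎

*Proof of Theorem 1.3.* In total, the algorithm makes $O(n)$ pool operations: inspecting or deleting the two lightest nodes, inserting a node, and uniting two pools. Each requires a constant number of queue and heap operations. By Lemma 4.6, the heaps have $O(\kappa+1)$ elements, so each operation takes $O(\log(\kappa+2))$ time. ∎

### 4.4 Special cases and remarks

The algorithm does not need to know $\kappa$. A sequence of distinct weights with $k$ local minima has $\kappa<k$, which recovers the bound of [14]. If every range $[2^j,2^{j+1})$ contains $O(1)$ weights, then $\kappa=O(1)$, which recovers the exponentially separated case of [12]. Their algorithm for weights within a constant factor uses selection, and is not subsumed by ours.

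For an input outside these classes, concatenate $\Theta(n)$ decreasing blocks, where block $j$ has weights in $[4^j,2\cdot4^j)$. Let one block have length $\Theta(n)$ and the others length two. There are $\Theta(n)$ local minima, but $\kappa=1$, so the running time is linear.

## 5 Conclusions

The algebraic complexity of optimal alphabetic trees is $\Theta(n\log n)$, with or without randomization. Freedom in the choice of merges played two roles in our results.

- With ties, Huffman's theorem shows that many different greedy runs have equal cost. This let us cut out a permutohedron with $2^{\Omega(n\log n)}$ vertices using only $2^{O(n)}$ trees.
- Without ties, global-local equivalence lets a chain finish light parts of the input before they meet heavy ones. This gave the tight bound $\Theta(n\log(\kappa+2))$.

The lower bounds do not extend to machines that can index memory by the weights, where polynomially bounded integer instances take linear time [10]. The following questions remain.

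- What is the complexity in terms of the ratio $\rho$ between the largest and smallest weights? It is linear for constant $\rho$ [12], and $\Theta(n\log n)$ for $\rho=n^C$ by Theorem 1.1.
- How does the complexity of $(1+\varepsilon)$-approximation depend on $\varepsilon$ when $\varepsilon>n^{-C}$?
- Do other greedy algorithms with global-local equivalence admit selectors, and hence similar lower bounds?
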